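# A Euclidean condition on holographic entangling surfaces in Lovelock gravity, and the limits of the causality constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** Higher curvature entropy functionals have unphysical extremal surfaces, which are usually discarded by a causality constraint. We replace this constraint by a local condition on the induced metric, which also makes sense in Euclidean signature. In every Lovelock theory the condition removes all additional closed surfaces of spherically symmetric black holes, and it implies the causality constraint for arbitrary regions in AdS and in domain walls. In five-dimensional Gauss-Bonnet gravity with $\lambda<0$ we classify the surfaces that violate it, without assuming any symmetry. In the black brane we prove the causality constraint for elliptic extremal surfaces of arbitrary regions when $0\le\lambda\le 9/100$, and also for small negative $\lambda$. The causality constraint itself is not a valid general selection rule. It admits unphysical surfaces in the vacuum for every $\lambda<0$, and for $-7/36\le\lambda<-13/144$ it rejects every static extremal surface of a small ball at finite temperature.

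## 1 Introduction

In theories dual to Einstein gravity, entanglement entropy is the area of an extremal surface [1]. In Lovelock gravity the area is replaced by the Jacobson-Myers functional [2, 3], which is again to be extremised [4]. The resulting equation is nonlinear in the extrinsic curvature, so it has solutions with no Einstein counterpart.

Erdmenger, Flory and Sleight [5] showed that this matters. Using symmetric ansätze, they found closed extremal surfaces whose entropy lies below the physical value. In their examples these surfaces are removed by requiring the entangling surface to lie in the causal shadow, a property that is a theorem in Einstein gravity [6, 7]. They asked whether some Euclidean condition acts as a precursor of this constraint. The candidate they obtained from conical boundary conditions was too restrictive, as it also rejected the physical surface of a cylinder.

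The causality constraint has since been used to choose among extremal surfaces [8]. It has been studied perturbatively around balls [9], and tested numerically for caps in Gauss-Bonnet black holes [10]. The Legendre condition has been applied to one-dimensional profiles [11, 12], and in [12] it discards extra branches at the tip of a ball. We know of no earlier derivation of the causality constraint for general regions at finite Lovelock coupling.

### Summary of results

Let $X^{ij}$ be the variation of the entropy functional with respect to the induced metric. We call a surface *positive* if $X^{ij}$ is positive definite. Our findings are the following.

1. **In every Lovelock theory and every dimension**, positive extremal surfaces obey the causality constraint for arbitrary regions in AdS, and in domain walls obeying the null curvature condition. In an eternal spherical black hole, the only possible closed positive extremal surface is the bifurcation surface. The surfaces need not be static or symmetric.

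The remaining results concern static slices in five-dimensional Gauss-Bonnet gravity.

2. For $\lambda<0$, on any slice obeying the curvature bound (4.5), a complete connected extremal surface is **either positive or a compact convex bubble** of diameter $O(\sqrt{|\lambda|}L)$. In AdS the bubbles are exactly the spheres of [5] and their translates. Positivity therefore rejects no component that is anchored at the boundary.

3. For every $\lambda<0$ the causality constraint **fails to remove the bubbles** for suitable regions, even in the vacuum.

4. There is a $\lambda_0>0$ such that, for $-\lambda_0<\lambda\le 9/100$, every elliptic extremal surface in the black brane **obeys the causality constraint**, for any region. Ellipticity is the Legendre condition, and for $\lambda<0$ it is equivalent to positivity.

5. For $-7/36\le\lambda<-13/144$, **no extremal surface** of a sufficiently small ball in the black brane obeys the constraint. If causality is defined by the fastest graviton, elliptic surfaces of small balls violate it for every nonzero $\lambda\in[-7/36,9/100]$.

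Section 2 states the conditions. Section 3 proves result 1, section 4 proves results 2 and 3, and section 5 proves results 4 and 5. Section 6 discusses what remains open. Two longer calculations are given in the appendices.

## 2 Entropy functionals and conditions on extremal surfaces

The Jacobson-Myers functional of a spacelike co-dimension two surface $\Sigma$ with induced metric $\gamma_{ij}$ is

$$
\mathcal S=\frac1{4G_N}\int_\Sigma\sqrt\gamma\,\Big(1+\sum_n c_n\mathcal L_n(\gamma)\Big),\qquad 
\delta\mathcal S=\frac1{8G_N}\int_\Sigma\sqrt\gamma\,X^{ij}\delta\gamma_{ij}, \tag{2.1}
$$

where the $\mathcal L_n$ are Euler densities. The surface is extremal when

$$
X^{ij}k^{(a)}_{ij}=0 \tag{2.2}
$$

for both extrinsic curvatures. Our convention is $k_{ij}=\nabla_i n_j$, so a sphere with its outward normal has $k>0$.

All surfaces are smooth and properly immersed. We say that $\Sigma$ is *anchored* on $\partial A$ if its closure in the conformal completion is a compact manifold with boundary $\partial A$. Closed components are allowed.

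The *causality constraint* is the strong form of the causal influence argument of [5, 7]. It requires that no point of $\Sigma$ be causally related to an interior point $q$ of the domains of dependence $\lozenge_A$ or $\lozenge_{\bar A}$. Any such $q$ is spacelike separated from all of $\partial A$.

The condition we propose is

$$
X^{ij}>0\quad\text{everywhere on }\Sigma. \tag{2.3}
$$

It says that a cosmic brane with action (2.1) is under tension in every direction. It involves only $\gamma_{ij}$, so it reads the same in both signatures. Since $X^{ij}=\gamma^{ij}$ in Einstein gravity, it holds for any surface whose curvature is small on the scale of the couplings.

For Gauss-Bonnet gravity we use the Lagrangian $R+12/L^2+\tfrac12\lambda L^2(R_{\mu\nu\rho\sigma}^2-4R_{\mu\nu}^2+R^2)$. With $\ell$ the AdS radius, we write

$$
\alpha=\lambda L^2,\qquad \mu=\alpha/\ell^2,\qquad \lambda=\mu(1-\mu).
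$$

The usual causality window $-7/36\le\lambda\le9/100$ [13] becomes $-1/6\le\mu\le1/10$. The integrand of (2.1) is $1+\alpha\mathcal R$, and

$$
X^{ij}=\gamma^{ij}-2\alpha\,\mathcal G^{ij}, \tag{2.4}
$$

where $\mathcal G^{ij}$ is the Einstein tensor of $\Sigma$. The additional surface of [5] is a round sphere with

$$
r_a=\sqrt{-2\alpha},\qquad \mathcal S=-\pi^2r_a^3/G_N . \tag{2.5}
$$

As noted there, it has $X^{ij}=0$. In contrast, the totally geodesic surface of a ball has $X^{ij}=(1-2\mu)\gamma^{ij}>0$, and a bifurcation sphere is positive whenever $r_h^2+2\alpha>0$.

## 3 Positivity and the causal influence argument

### A maximum principle

The following argument adapts the barrier method for the area functional [6, 14]. Operators like $X^{ij}D_iD_j$ are familiar from the geometry of higher mean curvatures [15].

Let $\tau$ be a spacetime function and $D$ the connection of $\Sigma$. The tensors $D_iD_j\tau$ and $(\nabla\nabla\tau)_{ij}$ differ by a combination of the $k^{(a)}_{ij}$. On an extremal surface, therefore,

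$$
X^{ij}D_iD_j\tau=X^{ij}(\nabla\nabla\tau)_{ij}. \tag{3.1}
$$

Suppose that $d\tau\ne0$ and that $\nabla\nabla\tau\ge0$ on $\ker d\tau$. Choose a vector field $\xi$ with $d\tau(\xi)=1$, and split each vector into a multiple of $\xi$ and a part in $\ker d\tau$. This gives $\nabla\nabla\tau=H+d\tau\otimes\omega+\omega\otimes d\tau$, with $H\ge0$ and a smooth one-form $\omega$. On a positive surface it follows that

$$
X^{ij}D_iD_j\tau-2X^{ij}\omega_iD_j\tau\ge0 .
$$

Hopf's strong maximum principle [16] then gives the following statement.

> If such a $\tau$ attains its maximum on a connected positive extremal surface, it is constant on that surface.

### Surfaces anchored at the boundary

Consider global AdS, or a domain wall

$$
ds^2=\frac{-dt^2+dx^2+dz^2}{\Omega(z)^2},\qquad \Omega(0)=0,\quad\Omega''\ge0 .
$$

The inequality is the null curvature condition. These spacetimes are conformal to the product of time with a round hemisphere and with a flat half-space, respectively. Let $\rho$ be the distance in that spatial metric from a boundary point $x_0$, and put $\tau=t-\rho$.

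The level sets of $\tau$ are future light cones of boundary points. In AdS they lie in hyperplanes through the origin of the embedding space. They are thus totally geodesic, and $\nabla\nabla\tau=0$ on $\ker d\tau$. In the domain wall, the conformal transformation of the Hessian gives

$$
\nabla\nabla\tau\big|_{\ker d\tau}=\frac{z\Omega'-\Omega}{\Omega}\,\rho\,d\omega^2\ge0 .
$$

Here $d\omega^2$ is the metric of the unit sphere about $x_0$, and the sign follows from convexity of $\Omega$. The maximum principle therefore applies to $t-\rho$, and by time reversal to $-t-\rho$.

Let $\Sigma$ be a positive extremal surface anchored on $\partial A$. On a closed component both functions would be constant for every $x_0$. Then $t$ and all the distances $\rho$ would be constant, which fixes a single point. So there are no closed components.

Now let $q=(t_q,x_0)$ be interior to $\lozenge_A$ or $\lozenge_{\bar A}$. On $\partial A$ we have $\pm(t-t_q)-\rho<0$. By the maximum principle these inequalities hold on all of $\Sigma$. Hence $\Sigma$ is spacelike separated from $q$, which is the causality constraint.

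For a ball in AdS the causal shadow is just the totally geodesic surface. That surface is therefore the only possible positive extremal surface of a ball.

### Closed surfaces in black hole backgrounds

Let $U$ be a region of a spherically symmetric spacetime with ingoing coordinates,

$$
ds^2=-F\,dv^2+2W\,dv\,dr+r^2d\omega^2,\qquad W>0,
$$

such that $v\to-\infty$ at the edge of $U$ in the bulk, if there is one. The functions $F$ and $W$ may depend on $v$ and $r$. On $\ker dv$ one finds $\nabla\nabla v=(r/W)\,d\omega^2$, which is positive definite on spacelike subspaces.

If a closed spacelike surface meets $U$, then $v$ attains a maximum on it. The maximum is not at a regular centre. There $v$ behaves as $t+|x|$ in an inertial frame, and this increases in every spacelike direction. At any other maximum the tangent space lies in $\ker dv$. For a positive extremal surface, the left side of (3.1) is then non-positive while the right side is positive. So no closed positive extremal surface meets $U$. The same holds for outgoing coordinates.

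In AdS or a boson star, $U$ is the whole spacetime, and only the empty surface remains. In an eternal black hole, taken up to any Cauchy horizon, the futures and pasts of the two boundaries are four such regions. They cover everything except the bifurcation surface. This proves result 1.

## 4 Extremal surfaces in Gauss-Bonnet gravity

### The equation on a static slice

Let $\Sigma$ be a hypersurface in a complete static slice whose sectional curvatures satisfy $1+2\alpha\,\mathrm{sec}>0$. Define a positive quadratic form on $T\Sigma$ by

$$
M(e,e)=1+2\alpha\,\mathrm{sec}(e^\perp),
$$

where $e$ is a unit vector and $e^\perp\subset T\Sigma$ is the orthogonal two-plane.

In three dimensions $\mathcal G(e,e)$ is minus the intrinsic curvature of $e^\perp$. The Gauss equation turns (2.4) into $X=M+2\alpha\,\mathrm{cof}\,k$, with $\mathrm{cof}$ the cofactor matrix. The extremality condition becomes

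$$
\Theta\equiv X^{ij}k_{ij}=\mathrm{tr}(Mk)+6\alpha\det k=0 . \tag{4.1}
$$

For a normal displacement $f$, the gradient term in the second variation is $E^{ij}D_if\,D_jf$, where $E=\partial\Theta/\partial k=3X-2M$. We call $\Sigma$ *elliptic* if $E>0$. Ellipticity implies positivity.

The background can be scaled out of (4.1) by defining

$$
\kappa=\sqrt{\frac{6|\alpha|}{\det M}}\;M^{1/2}k\,M^{1/2}.
$$

With $\pm$ the sign of $\alpha$, the quantity $\Theta$ is a positive multiple of $\mathrm{tr}\,\kappa\pm\det\kappa$, and

$$
E=M^{1/2}(1\pm\mathrm{cof}\,\kappa)M^{1/2},\qquad X=M^{1/2}\big(1\pm\tfrac13\mathrm{cof}\,\kappa\big)M^{1/2}. \tag{4.2}
$$

For $\alpha>0$, equation (4.1) implies $(1+\kappa_1\kappa_2)(1+\kappa_2\kappa_3)=1-\kappa_2^2$ and its permutations, where $\kappa_i$ are the eigenvalues. An elliptic extremal surface thus has $|\kappa_i|<1$, and its equation reads

$$
\sum_i\mathrm{artanh}\,\kappa_i=0 . \tag{4.3}
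$$

For $\alpha<0$ we use $\mathrm{tr}\,\kappa-\det\kappa=\mathrm{Im}\prod_j(1+i\kappa_j)$. The equation becomes

$$
\varphi\equiv\sum_i\arctan\kappa_i\in\{0,\pm\pi\}. \tag{4.4}
$$

This is an anisotropic version of the special Lagrangian curvature equation of [17]. By continuity, $|\varphi|$ is constant on each connected extremal surface.

### Classification for negative coupling

Take $\alpha<0$, and assume that for some constant $m_+$

$$
0<1+2\alpha\,\mathrm{sec}\le m_+<3 . \tag{4.5}
$$

With $\theta_i=\arctan\kappa_i$ we have

$$
1-\kappa_2\kappa_3=\frac{\cos(\varphi-\theta_1)}{\cos\theta_2\cos\theta_3}.
$$

If $\varphi=0$ this is positive, so the surface is elliptic and positive.

Otherwise, choose the normal so that $\varphi=\pi$. Then every $\theta_i$ is positive, and the surface is strictly convex. The eigenvalues $c_1\le c_2\le c_3$ of $\mathrm{cof}\,\kappa$ are positive and satisfy $\sum1/c_i=\mathrm{tr}\,\kappa/\det\kappa=1$. Hence

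$$
c_1>1,\qquad c_1+c_2>4,\qquad c_3\ge3 .
$$

By (4.2), $E$ is negative definite and $X$ is nowhere positive definite. Positivity, ellipticity and $\varphi=0$ are therefore equivalent.

The same inequalities show that the positive part of $1-\frac13\mathrm{cof}\,\kappa$ has trace less than $2/3$. In any orthonormal frame this gives $X_{22}+X_{33}<2m_+/3$. The intrinsic curvature of $e^\perp$ is $(1-X(e,e))/(2|\alpha|)$, so

$$
\mathcal R_{11}=\frac{2-X_{22}-X_{33}}{2|\alpha|}>\frac{1-m_+/3}{|\alpha|}.
$$

By the Bonnet-Myers theorem the surface is compact, with

$$
\mathrm{diam}\,\Sigma\le\pi\sqrt{\frac{2|\alpha|}{1-m_+/3}} . \tag{4.6}
$$

We call such surfaces bubbles. Every non-compact component has $\varphi=0$. In particular, positivity keeps the surface of a cylinder, unlike the conditions examined in [5].

In AdS, (4.5) holds for $-1<\mu<0$, and the bubbles can be identified by the method of Minkowski formulae [18]. Let $H_j$ be the normalised elementary symmetric functions of $k$. Equation (4.1) reads $H_3=cH_1$ for a constant $c>0$. Set $\ell=1$, and let $V$ be the hyperbolic cosine of the distance from a point. The formulae $\int VH_{j-1}=\int(\partial_nV)H_j$ for $j=1,3$ give

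$$
\int_\Sigma V\,(H_2-c)=0 .
$$

For $k>0$ one has $H_2\ge H_3/H_1=c$, with equality only at umbilic points. The bubble is therefore a round sphere. It has $\kappa_i=\sqrt3$, so $X=0$ and its radius is $r_a$. This proves result 2.

### Bubbles inside the causal shadow

Take global AdS and any $\lambda<0$. Choose finitely many points on the boundary $S^3$ such that every boundary point is within an angle $\epsilon$ of one of them. Let $A$ be the union of disjoint balls $A_i$ of angular radius $\delta<\epsilon$ about these points.

Every boundary point is within $\epsilon$ of $\partial A$. The interiors of $\lozenge_A$ and $\lozenge_{\bar A}$ thus lie in $|t|<\epsilon$. Light takes a time $\epsilon$ to reach the radius $r=\ell\cot\epsilon$, so the core $r<\ell\cot\epsilon$ of the slice $t=0$ lies in the causal shadow.

The union of the totally geodesic surfaces of the $A_i$ lies outside this core. It obeys the causality constraint by section 3. For small $\epsilon$ the core holds any prescribed number $N$ of disjoint spheres (2.5). Adding them preserves extremality, homology and the causality constraint. Minimising subject to that constraint therefore gives

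$$
\sum_i\mathcal S(A_i)-\mathcal S(A)\ \ge\ N\pi^2r_a^3/G_N\qquad\text{for all small }\delta .
$$

In the CFT the left side tends to zero as $\delta\to0$, by the operator product expansion of the twist operators [19]. So the causality constraint gives a wrong entropy, which is result 3. Positivity removes these spheres.

## 5 The Gauss-Bonnet black brane

### Background and comparison principle

The planar black hole [20] is

$$
ds^2=\frac{\ell^2}{z^2}\Big(-h\,dt^2+\frac{dz^2}{h}+dx^2\Big),\qquad h-\mu h^2=(1-\mu)(1-z^4). \tag{5.1}
$$

We set $\ell=1$, take $-1/6\le\mu\le1/10$, and work on the two-sided slice $t=0$. It is convenient to define

$$
m=1-2\mu h=\sqrt{(1-2\mu)^2+4\mu(1-\mu)z^4},\qquad h'=-4(1-\mu)z^3/m .
$$

The quantity $1+2\alpha\,\mathrm{sec}$ equals $m$ on planes of constant $z$. It equals $m+\mu zh'=(1-2\mu)^2/m$ on planes containing $\partial_z$, and lies between these values on all other planes. Hence $M>0$. For $\mu<0$, the bound (4.5) holds with $m_+=16/9$.

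Consider a surface of revolution, with $r=|x|$, whose normal makes an angle $\psi$ with $\partial_z$. Parametrise its profile by $dr=\cos\psi\,dl$ and $dz=-\sqrt h\sin\psi\,dl$. Its principal curvatures and $\Theta$ are

$$
k_\perp=\frac{z\sin\psi}{r}-\sqrt h\cos\psi,\qquad k_\parallel=z\frac{d\psi}{dl}-\sqrt h\cos\psi, \tag{5.2}
$$

$$
\Theta=m(k_\parallel+2k_\perp)+2\mu zh'\sin^2\!\psi\;k_\perp+6\mu\,k_\parallel k_\perp^2 . \tag{5.3}
$$

We use such surfaces as barriers. Let an elliptic extremal surface $\Sigma$ touch a hypersurface $\mathcal B$ that has $|\kappa_i|<1$. Then the following holds at the point of contact.

> If $\Sigma$ lies on the side into which the normal of $\mathcal B$ points, then $\Theta_{\mathcal B}\ge0$. If it lies on the other side, then $\Theta_{\mathcal B}\le0$.

In the first case $k_\Sigma\le k_{\mathcal B}$. The two surfaces share the same $M$, so their ordered eigenvalues $\kappa_i$ obey the same inequality. The sum in (4.3) or (4.4) increases with each eigenvalue and vanishes for $\Sigma$. For $|\kappa_i|<1$ it has the sign of $\Theta$. The second case is identical, and for $\lambda=0$ one simply compares traces.

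### Regions of arbitrary shape

The time that light needs to reach $(z,x)$ from the boundary point $x=0$ is

$$
u(z,r)=\max_{0\le p\le1}\Big[pr+\int_0^z\frac{w}{h}\,dz\Big],\qquad w=\sqrt{1-p^2h}. \tag{5.4}
$$

Each function in brackets has unit gradient in the optical metric $dz^2/h^2+dx^2/h$, so it bounds the travel time from below. The bound is attained on the ray $r=p\int_0^zdz/w$. At fixed $z$, this $r$ increases from $0$ to $\infty$ as $p$ runs over $[0,1)$, so $u$ is smooth for $0<z<1$. Moreover $u=r$ at $z=0$, and $u\to\infty$ at the horizon and at large $r$.

In appendix A we prove the following, for some $\mu_0>0$.

> For $-\mu_0<\mu\le1/10$ there is a function $\tilde u\le u$, with $u-\tilde u$ bounded and vanishing at $z=0$, whose level sets are smooth and have $\Theta<0$ and $|\kappa_i|<1$. The normal points towards increasing $\tilde u$.

Let $\Sigma$ be an elliptic extremal surface anchored on $\partial A$. Centre $\tilde u$ at any boundary point $x_0\notin\partial A$, and let $d$ be the distance from $x_0$ to $\partial A$.

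Suppose that $\tilde u<d$ somewhere on $\Sigma$. The sublevel sets of $\tilde u$ are compact in $0\le z<1$, and $\tilde u\ge d$ on $\partial A$. So $\tilde u$ has a minimum at an interior point of $\Sigma$. There $\Sigma$ touches a level set from the side of the normal. The comparison principle gives $\Theta\ge0$ for that level set, a contradiction.

Hence $u\ge d$ on $\Sigma$. An interior point $(t_q,x_0)$ of $\lozenge_A$ or $\lozenge_{\bar A}$ has $|t_q|<d$, so it is not causally related to $\Sigma$. The same argument applies in the second exterior, with $d=\infty$ if $\partial A$ has no part there. This proves result 4.

### Small balls

In appendix B we construct caps with tip at a small depth $z=\sigma$. For any fixed $\epsilon>0$ and all small $\sigma$, they have $\Theta>0$ with respect to the outward normal, and $|\kappa_i|<1$. They bound regions $U_\sigma$ that are close to half-balls, and they meet the boundary at the radius

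$$
R(\sigma)=\sigma\Big[1+\frac e5+\Big(\frac{58}{525}-\frac{3\nu}{25}-\epsilon\Big)e^2+O(e^3)\Big], \tag{5.5}
$$

where

$$
e=\frac{1-\mu}{1-2\mu}\,\sigma^4,\qquad \nu=\frac{\mu}{1-2\mu}.
$$

We claim that any elliptic extremal surface $\Sigma$ anchored on the sphere of radius $R=R(\sigma)$ lies in $U_\sigma$.

We first need a rough bound. Let $\zeta=\int_0^z dz/\sqrt h$, continued through the horizon. The function $z(\zeta)$ is strictly concave with $z(0)=0$. By (5.2), the spheres $\zeta^2+r^2=\text{const}$ are umbilic, with curvature proportional to $z-\zeta\,dz/d\zeta>0$. At an interior maximum of $\zeta^2+r^2$ on $\Sigma$ we would have $k>0$ and hence $X^{ij}k_{ij}>0$. So $\zeta^2+r^2\le R^2$ on $\Sigma$, and in particular $\Sigma\subset U_{2\sigma}$.

Now decrease $\sigma'$ from $2\sigma$ to $\sigma$. While $\sigma'>\sigma$ we have $R(\sigma')>R$, so a first contact between $\Sigma$ and the cap would occur in the bulk. The comparison principle would then give $\Theta\le0$ for the cap, which is false. This proves the claim.

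The axis $r=0$ links $\partial A$, so $\Sigma$ crosses it at a depth $z\le\sigma$. Light from the centre of the ball reaches the depth $\sigma$ after a time

$$
u(\sigma,0)=\int_0^\sigma\frac{dz}{h}=\sigma\Big[1+\frac e5+\frac{1-\nu}{9}e^2+O(e^3)\Big].
$$

Subtracting (5.5) gives

$$
u(\sigma,0)-R=\sigma e^2\Big[\frac{1+12\mu}{1575\,(1-2\mu)}+\epsilon+O(e)\Big]. \tag{5.6}
$$

For $\mu<-1/12$ this is negative once $\epsilon$ and then $\sigma$ are small enough. The crossing point then lies strictly inside the causal wedge of the ball.

By section 4, any extremal surface at these couplings is elliptic once its closed components are deleted. Thus no extremal surface on the slice obeys the causality constraint when

$$
-\frac7{36}\le\lambda<-\frac{13}{144}.
$$

The central charges satisfy $a/c=(1-6\mu)/(1-2\mu)$, so this is the range $9/7<a/c\le3/2$.

It was argued in [10] that causal wedges should be built from the fastest graviton. This mode sees (5.1) with $dx^2$ divided by $1+\eta z^4+O(z^8)$, where $\eta>0$ for either sign of $\lambda$. This follows from the planar limit of equations (2.15) and (2.16) of [10]. The fastest mode is the tensor mode for $\lambda>0$ and the scalar mode for $\lambda<0$.

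Take the straight segment from the centre of the ball to the point of the cap at depth $y\sigma$, with $0<y<1$. By (B.3), its coordinate length is $\sigma[1+e(2-y^4-y^6)/10]$ to first order. The graviton's optical metric multiplies this by $1+y^4[e(1+y^2)-\eta\sigma^4(1-y^2)]/10$. The travel time is therefore

$$
R-\tfrac1{10}\,\eta\,\sigma^5y^4(1-y^2)+O(\sigma^9)<R .
$$

Since $\Sigma\subset U_\sigma$ must cross this segment, it enters the graviton causal wedge. The numerical study [10] left a narrow window of couplings for large black holes. In the planar limit, small balls close this window completely. This proves result 5.

## 6 Discussion

### 6.1 Summary

Positivity of $X^{ij}$ is a Euclidean precursor of the kind sought in [5]. It is local and intrinsic, it restores the expected thermal entropy, and it implies the causality constraint in the backgrounds of section 3. For $\lambda<0$, on static slices obeying (4.5), it amounts to selecting the discrete value $\varphi=0$, and it discards nothing but bubbles.

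The causality constraint cannot take its place. It is too weak when the causal shadow is large, and in the black brane it can leave no static surface at all. It is better viewed as a test of the theory once the surface has been selected. Read in this way, (5.6) gives the bound $\lambda\ge-13/144$, which is stronger than the usual $\lambda\ge-7/36$.

### 6.2 Outlook

**Scope.** We have taken the Jacobson-Myers functional as given and treated the truncated theory exactly. At finite coupling this theory needs further degrees of freedom to be consistent [21], and its entropy functional need not be bounded below off shell [22]. We have not derived positivity from the replica trick, nor proved that a positive extremal surface always exists.

**The remaining couplings.** Our argument gives no value for $\lambda_0$. The black brane is undecided for $-13/144\le\lambda\le-\lambda_0$, and also for surfaces that leave the static slice.

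**New Massive gravity.** Functionals that depend on the extrinsic curvature lie outside section 3, but the second example of [5] has a similar structure. On static slices of AdS$_3$ and BTZ its extremal curves are elasticae [23]. In the notation of [5], and with primes denoting arc length derivatives,

$$
k''=k\big(\mathcal M^2-\tfrac12k^2\big),\qquad \mathcal M^2=\frac1{2\ell^2}-\sigma m^2 .
$$

The additional circles have $k^2=2\mathcal M^2$. For $\mathcal M^2>0$, the local condition $k^2<2\mathcal M^2$ leaves only geodesics among complete curves. Indeed, $|k|$ is then strictly convex wherever it is nonzero, so in one direction it would grow until it violated the bound. A common form of the two conditions for general theories remains to be found.

## A Curvature of the light fronts

### Evolution along a ray

Fix $0<p<1$, let primes denote $\partial_z$ at fixed $p$, and put $I_n=\int_0^zdz/w^n$. Then $r=pI_1$ and $\partial_pr=I_3$. On a level set of $u$ we have

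$$
\cos\psi=w,\qquad \sin\psi=p\sqrt h,\qquad \frac{dz}{dl}=-ph,\qquad \frac{dp}{dl}=\frac1{wI_3}.
$$

Equation (5.2) gives $k_\parallel=\sqrt h\,a$ and $k_\perp=-\sqrt h\,b$, where

$$
a=zw'+\frac{z}{w^2I_3}-w,\qquad b=w-\frac z{I_1}.
$$

Define

$$
s=2b-a,\qquad P=zww'=\frac{2p^2(1-\mu)z^4}{m},\qquad Q=\frac{4\mu P^2}{p^2m}=4P-zP' .
$$

Differentiating yields

$$
w(zb)'=b^2+P,\qquad w(za)'=-a^2+2P-Q,\qquad w(zs)'=a^2+2b^2+Q . \tag{A.1}
$$

In particular $a,b=O(z^4)$ and $s=O(z^8)$. Equation (5.3) becomes

$$
\hat\Theta\equiv\Theta/\sqrt h=-ms+4\mu hPb+6\mu h\,ab^2 . \tag{A.2}
$$

We will repeatedly use a fact that follows from an integrating factor. If $f$ is bounded near $z=0$ and $w(zf)'+gf\ge0$ with $g=O(z^4)$, then $f\ge0$. Since $2P-Q=2P(1-2\mu)^2/m^2>0$, this gives $a\ge0$.

The function $w$ increases from $w_0=\sqrt{1-p^2}$, so $0<b\le w-w_0$. Together with (A.1) and $w\le1$, this implies

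$$
b^2\le wb\le w^2-w_0^2\le1-h,\qquad zb\ge\int_0^zP\,dz . \tag{A.3}
$$

### The estimate for $0\le\mu\le1/10$

Here $Q\ge0$, so $s\ge0$ and $zP'\le4P$. Put $\xi=b/w<1$ and $V=5wb-b^2-P$, so that $zb'=4b-V/w$. Differentiating $V$ and eliminating $P$ gives

$$
(zV)'+3\xi V\ge(21-5\xi)\,b^2\ge0 .
$$

Hence $V\ge0$, that is, $P/(wb)\le5-\xi$.

Let $\mathcal Df=w(zf)'+4bf$. Using (A.1), $zQ'\le8Q$ and $w'\ge0$, we find

$$
\begin{aligned}
\mathcal Ds&=6b^2+Q+s^2,\\
\mathcal D\frac{2b^2}{3w}&=\frac23b^2\Big[6\xi-1+(2-\xi)\frac P{wb}\Big]\le\frac23b^2(9-\xi+\xi^2)\le6b^2,\\
\mathcal D\frac{Q}{13w}&\le\frac{9+4\xi}{13}\,Q\le Q .
\end{aligned}
$$

Therefore $s\ge2b^2/(3w)+Q/(13w)$. Inserting this and $a\le2b$ into (A.2) gives

$$
\hat\Theta\le-\frac{2mb^2}{3w}+\mu\Big(4hPb-\frac{4P^2}{13p^2w}\Big)+12\mu hb^3 .
$$

Completing the square bounds the bracket by $13p^2h^2wb^2=13hw(1-w^2)b^2$. Using $w^2(1-w^2)\le1/4$ and (A.3), we obtain

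$$
\frac{w\hat\Theta}{b^2}\le-\frac23+\mu h\Big(\frac{199}{12}-12h\Big)\le-\frac23+6\mu\le-\frac1{15}. \tag{A.4}
$$

So $\Theta<0$ away from the axis. On the axis the front has $k=0$.

The fronts also have $|\kappa_i|<1$. By (A.3), $\kappa_\perp^2=6\mu hb^2/m\le3/16$. The inequality $\Theta\le0$ then gives $0\le\kappa_\parallel\le2|\kappa_\perp|/(1+\kappa_\perp^2)<1$.

### The axis, and small negative coupling

Put $y=x/z$, so that $|y|=p\int_0^1d\beta/w(\beta z)$. Because $w\ge w_0$, the region $|y|\ge1$ has $p^2\ge1/2$. Because $w(\beta z)\le w(\beta)$, the compact set $C=\{0\le z\le1,\ |y|\le1\}$ has $p$ bounded away from $1$. The ray momentum $\partial_xu$ is therefore smooth in $(z,y,\mu)$ on $C$.

Choose a smooth radial function $\chi(y)\ge0$, supported in $|y|<1$ and equal to $|y|^2$ near $0$. Set

$$
\tilde u=u-\epsilon z^9\chi(y).
$$

Both $h\partial_z\tilde u$ and $\partial_x\tilde u$ are smooth on $C$, and they differ from their values at $\epsilon=0$ by $O(\epsilon z^8)$. The level sets have $\tan\psi=\sqrt h\,\partial_r\tilde u/(h\partial_z\tilde u)$. By (5.2) and (5.3), their $k/\sqrt h$ and $\hat\Theta$ are smooth on $C$, including at the horizon, and $\hat\Theta=O(z^8)$. Thus $F=\hat\Theta/z^8$ is smooth in $(z,y,\mu,\epsilon)$.

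Fix $0\le\mu\le1/10$. At $\epsilon=0$, equations (A.3) and (A.4) give $F\le-\text{const}\cdot p^4$ with a positive constant. On the axis each principal curvature equals $-2\epsilon z^8\sqrt h$, so $\partial_\epsilon F=-6m<0$ there at $\epsilon=0$. By compactness, $F<0$ on all of $C$ for small $\epsilon>0$, and $|\kappa_i|<1$ persists. Outside $C$ we have $\tilde u=u$ and (A.4) applies. This proves the statement of section 5 for $\mu\ge0$.

Now keep the $\epsilon$ chosen for $\mu=0$. By continuity, both inequalities hold on $C$ for small negative $\mu$. Outside $C$ we use $1\le m\le1-2\mu$ and (A.3), which give $P\le5(1-2\mu)b$. Since $p^2\ge1/2$ there,

$$
|Q|\le200|\mu|(1-2\mu)^2b^2<2b^2
$$

for small $|\mu|$. Equation (A.1) then gives $s>0$, and (A.2) gives $\hat\Theta<0$. Finally, $0\le a\le2b\le2$ implies $|\kappa_i|=O(\sqrt{|\mu|})<1$.

## B Barriers for small balls

We measure $z$ and $r$ in units of $\sigma$. Equations (5.2) and (5.3) keep their form, with

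$$
h=1-ez^4+\nu e^2z^8+O(e^3).
$$

Given a polynomial $B(z)=O(e)$, define a cap with a smooth tip at $z=1$ by

$$
r^2=2Y(z),\qquad Y(z)=\int_z^1\frac{z'-B(z')}{h(z')}\,dz' .
$$

Let $N^2=2Y+(z-B)^2/h=1+O(e)$. Then $\sin\psi=r/N$ and $\cos\psi=(z-B)/(\sqrt hN)$. Using $k_\parallel=\sqrt h\,z^2(\cos\psi/z)'$ we find

$$
Nk_\perp=B,\qquad Nk_\parallel=B-z\sin^2\!\psi\,\Big[B'+\frac{(z-B)h'}{2h}\Big].
$$

These expressions are smooth in $(z,e)$ on $0\le z\le1$, so all remainders below are uniform up to the conformal boundary. The curvatures are $O(e)$, so $|\kappa_i|<1$ and the cubic term in (5.3) is $O(e^3)$. This leaves

$$
\frac{N\Theta}{m}=3B-z\sin^2\!\psi\,\Big[B'+\frac{(z-B)h'}{2h}-\frac{2\mu h'}{m}B\Big]+O(e^3). \tag{B.1}
$$

Put $B=eB_1+e^2(B_2+\epsilon)$. The first order of (B.1) vanishes if $3B_1=z(1-z^2)(B_1'-2z^4)$, which is solved by

$$
B_1=-\tfrac25z^3(1-z^2). \tag{B.2}
$$

That the first order is independent of the coupling was observed in [24]. To this order,

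$$
Y=\frac{1-z^2}2+\frac e{10}(2-z^4-z^6),\qquad \sin^2\!\psi=(1-z^2)\Big[1+\frac25e\,z^2(1-z^2)\Big]. \tag{B.3}
$$

The coefficient of $e^2$ in (B.1) is then

$$
3\epsilon+3B_2-z(1-z^2)\big[B_2'+(4\nu-2)z^8\big]+(1-z^2)^2\Big[\frac{12}{25}z^5+\frac45(1+4\nu)z^7\Big].
$$

It reduces to $3\epsilon$ for

$$
B_2=z^3(1-z^2)\Big[-\frac{76}{525}-\frac{64}{525}z^2+\Big(\frac{4\nu}5-\frac2{15}\Big)z^4\Big].
$$

Hence $N\Theta/m=3\epsilon e^2+O(e^3)$, which is positive on the whole cap for small $\sigma$.

Finally, $1/h=1+ez^4+(1-\nu)e^2z^8+O(e^3)$, and

$$
\int_0^1B_1\,dz=-\frac1{30},\qquad\int_0^1z^4B_1\,dz=-\frac1{100},\qquad\int_0^1B_2\,dz=-\frac{43}{2100}+\frac\nu{50}.
$$

Therefore

$$
Y(0)=\frac12+\frac e5+\Big(\frac{137}{1050}-\frac{3\nu}{25}-\epsilon\Big)e^2+O(e^3).
$$

The boundary radius $R=\sigma\sqrt{2Y(0)}$ is (5.5). It is smooth and increasing for small $\sigma$.
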